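\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\Part}[1]{\bigskip\noindent{\Large\bf #1}\par}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{convention}{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Counting tuples of saddle connections]
{Counting Tuples of Saddle Connections: Thin Cylinders and the Failure of Quadratic Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a generic translation surface, the number of pairs of saddle connections which are shorter than $R$ and span a parallelogram of bounded area grows like $cR^2$, as it does for a Poisson process. We determine the growth of the number of $k$-tuples for all $k\ge3$, and find that it is never quadratic.

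In every stratum of genus at least two the number of triples is asymptotic in measure to $cR^2\log R$. Here $c$ is an explicit multiple of the Siegel--Veech constant for cylinders. Convergence in measure cannot be replaced by convergence almost everywhere. For $k\ge4$ the number of $k$-tuples has order $R^{2k/3}$.

The excess comes from cylinders of very small area. We prove a law of large numbers for such cylinders which is valid down to the scale at which they cease to exist.
\end{abstract}

\maketitle

\Part{Introduction}

\section{Saddle Connections of Bounded Virtual Area}

Let $X$ be a translation surface of genus $g\ge2$ and area one, with a set $\Sigma$ of $n$ conical points. Every oriented saddle connection on $X$ has a holonomy vector, and these vectors form a discrete, centrally symmetric set $\Lambda(X)\subset\R^2$. We are interested in the correlations of this set.

Fix $A>0$. Call $z'\in\Lambda(X)$ a \emph{partner} of $z\in\Lambda(X)$ if $|z'|\le|z|$ and the \emph{virtual area} $|z\wedge z'|$ is at most $A$. Let $m(z)$ be the number of partners of $z$, and put
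$$
N_k(X,R)=\sum_{z\in\Lambda(X),\ |z|\le R} m(z)^{k-1}.
$$
This is the number of $k$-tuples formed by a vector of length at most $R$ and $k-1$ of its partners.

Two models suggest an answer. For the primitive vectors of $\Z^2$ the function $m$ is bounded, so $N_k$ has order $R^2$ for every $k$. For a Poisson process in the plane the order is again $R^2$ for every $k$.

Now let $\cH$ be a connected component of a stratum of unit area surfaces, and let $\mu$ be its Masur--Veech probability measure. For $k=1$ the quadratic asymptotics is due to Veech \cite{Ve} and to Eskin and Masur \cite{EM}. Athreya, Fairchild and Masur \cite{AFM} proved that $N_2(X,R)\sim c_AR^2$ for almost every $X$. Bonnafoux \cite{B} extended this to all ergodic $SL(2,\R)$-invariant measures, and Gottlieb Fenves \cite{F} computed the constant for certain covers of tori.

The theorem of \cite{AFM} rests on the finiteness of the second moment of the number of short saddle connections \cite{ACM}. The third moment is infinite, as observed in \cite{ACM}, so the method stops at pairs. To our knowledge, even the order of growth of $N_k$ was open for $k\ge3$.

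Let $d=2g+n-1$. Define $c_{cyl}$ by requiring that the mean number of cylinders of circumference at most $L$ equal $c_{cyl}\,\pi L^2$. This constant is computed for all components in \cite{EMZ}. Put
$$
\kappa=(d-2)\,c_{cyl}.
$$

\begin{theorem}\label{th:triples}
As $R\to\infty$,
$$
\frac{N_3(X,R)}{R^2\log R}\longrightarrow\frac{128\pi}{3}\,\kappa A
\qquad\text{in $\mu$-measure.}
$$
For $\mu$-almost every $X$ the upper limit of this ratio is infinite.
\end{theorem}

\begin{theorem}\label{th:tuples}
Let $k\ge4$. There is $\delta>0$ such that for $1\le M\le R$ the inequalities
$$
M^{-1}R^{2k/3}\le N_k(X,R)\le M R^{2k/3}
$$
hold outside a set of measure $O(M^{-\delta})$. In particular, $N_k(X,R)=R^{2k/3}(\log R)^{O(1)}$ for almost every $X$.
\end{theorem}

\begin{remark}
We treat only the Masur--Veech measures. For $k\ge4$ we determine the order of growth, and do not prove a limit law.
\end{remark}

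\section{Thin Cylinders and the Method of Evaluation of the Constant}

All cylinders in this paper are maximal. A cylinder $C$ has a core vector $v(C)$, defined up to sign, a circumference $w(C)=|v(C)|$, and an area $a(C)$. A \emph{transversal} of $C$ is a saddle connection whose interior lies in the interior of $C$.

Here is an informal explanation of the two theorems. The transversals of $C$ have holonomy vectors $\pm(u_0+jv)$, $j\in\Z$. About $R/w$ of them are shorter than $R$, and two consecutive ones have virtual area $a$. If $a$ is less than about $w/R$, they produce about $(R/w)^k$ tuples. The mean number of such cylinders with $w\approx L$ is about $L^3/R$. Thus each dyadic scale $L$ between $R^{1/3}$ and $R$ should give about $R^2$ triples, while for $k\ge4$ the scale $L\approx R^{1/3}$ should dominate.

Two things have to be proved. First, the other triples must be negligible. This is done by a thick--thin decomposition in Proposition~\ref{pr:tail}. Second, a typical surface must have the expected number of thin cylinders, even when this number is barely larger than one.

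\begin{theorem}\label{th:thin}
Let $\psi$ be integrable on $(0,\infty)^2$ with respect to $s\,ds\,db$. If $\alpha\to0$ and $\alpha L^2\to\infty$, then
$$
\frac1{\alpha L^2}\sum_{C\subset X}\psi\Bigl(\frac{w(C)}L,\frac{a(C)}\alpha\Bigr)
\longrightarrow 2\pi\kappa\iint\psi(s,b)\,s\,ds\,db
\qquad\text{in }L^1(\mu).
$$
In particular, the number of cylinders with $w\le L$ and $a\le\alpha$ is asymptotic in measure to $\kappa\pi\alpha L^2$.
\end{theorem}

The range is optimal: if $\alpha L^2\to0$, most surfaces have no such cylinder. For fixed $\alpha$ these cylinders were counted by Vorobets \cite{Vo}. The existence of arbitrarily small triangles on every non-lattice surface is a theorem of Smillie and Weiss \cite{SW}.

The main step in the proof of Theorem~\ref{th:thin} is a surgery on two cylinders which cross each other. We thicken each of them in the direction of the other. Both survive, and this shows that their thicknesses are nearly independent.

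Several ingredients come from elsewhere. Thickening a single cylinder is a standard deformation \cite{EMZ,Vo,W}. An asymptotic independence of horizontal and vertical cylinders of square-tiled surfaces was found in \cite{DGZZ}. Counting by circle averages goes back to \cite{Ve,EM}, and complexes of short saddle connections go back to \cite{KMS}. For directions in an affine lattice, a similar divergence of high moments appears in \cite{EMV}.

\section{Reader's Guide}

Part 0 lists the results which we quote and describes the surgery. Part 1 shows that an exceptionally large number of short saddle connections is almost always caused by one cylinder. Part 2 proves Theorem~\ref{th:thin}; it uses Part 1 only through the bound \eqref{eq:L2}. Part 3 proves Theorems~\ref{th:triples} and~\ref{th:tuples} and gives numerical values.

\Part{Part 0. Volumes and Surgeries}

\section{Notation and Quoted Results}

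Let $\ell(X)$ be the length of the shortest saddle connection, and let $F_\rho(X)$ be the number of oriented saddle connections of length at most $\rho$. At most $2g-2+n$ of them have a given direction. Saddle connections are \emph{independent} if their classes in $H_1(X,\Sigma;\R)$ are linearly independent. Write $g_t=\operatorname{diag}(e^t,e^{-t})$, let $r_\theta$ be the rotation, and let $n_u(x,y)=(x,y+ux)$. Put
$$
\cA_t\phi(X)=\frac1{2\pi}\int_0^{2\pi}\phi(g_tr_\theta X)\,d\theta .
$$

\begin{convention}
Constants implied by $\lesssim$ and $O(\cdot)$ may depend on $\cH$, $A$, $k$, and on parameters which have been fixed.
\end{convention}

The measure $\mu$ is $SL(2,\R)$-invariant and ergodic. We also use the following results.

\smallskip\noindent
\textbf{(T1)} \cite[Propositions 3.1 and 7.4]{EMZ}. On almost every $X$, parallel saddle connections are homologous up to orientation. Since the class of a core curve is primitive, each boundary component of a cylinder is then a single saddle connection. We consider only such $X$.

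\smallskip\noindent
\textbf{(T2)} \cite{Ve,Vo}. For every nonnegative function $\psi(v,a)$ which is even in $v$,
$$
\int\sum_{C\subset X}\psi(v(C),a(C))\,d\mu=\kappa\int_{\R^2}\int_0^1\psi(v,a)(1-a)^{d-3}\,da\,dv .
$$

\smallskip\noindent
\textbf{(T3)} \cite[Theorem 5.1]{EM}. For fixed $\delta>0$ and bounded $\rho$ one has $F_\rho(X)\lesssim(\rho/\ell(X))^{1+\delta}$.

\smallskip\noindent
\textbf{(T4)} \cite{MS}, \cite[Theorem 1.1]{D}. The surfaces with $j$ independent saddle connections of lengths at most $\eps_1,\dots,\eps_j$ form a set of measure $\lesssim\eps_1^2\cdots\eps_j^2$.

\smallskip\noindent
\textbf{(T5)} The spectral gap \cite{AGY}, in the form used in \cite[\S3]{NRW}. There is $\sigma\in(0,1]$ such that for $t\ge0$
$$
\Bigl\|\cA_t\phi-\int\phi\,d\mu\Bigr\|_2\lesssim e^{-\sigma t}\bigl(\|\phi\|_2+\|\partial_\theta\phi\|_2\bigr),
$$
where $\partial_\theta$ is the derivative along rotations.

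\smallskip\noindent
\textbf{(T6)} \cite[Theorem 6.3]{MW}. There is $\beta>0$ with the following property. If $\eps_1$ is small, $\ell(Z)\ge\eps_1$ and $t\ge0$, then the set of $u\in[0,1]$ with $\ell(g_{-t}n_uZ)<\eps$ has length $\lesssim(\eps/\eps_1)^\beta$. (The hypothesis of the cited theorem holds because every saddle connection has length at least $\eps_1/3$ at $u=0$ or at $u=1$.)

\smallskip
Finally, we record an elementary fact. If $t\ge0$ and $r_\theta z$ makes an angle at most $e^{-2t}$ with the vertical, then
\begin{equation}\label{eq:ren}
|g_tr_\theta z|\le2e^{-t}|z| .
\end{equation}
For a given $z$ such $\theta$ form a set of measure $\gtrsim e^{-2t}$.

\section{Thickening a Cylinder}

The \emph{mass} $|\cS|$ of a set $\cS$ of configurations $(X,C)$, or $(X,C_1,C_2)$, is the $\mu$-integral of the number of its configurations on $X$.

\begin{convention}
In the proofs of this section we replace each $X$ by all its rescalings of area between $1$ and $2$, and we replace $\mu$ by Lebesgue measure in period coordinates. This multiplies masses by a constant, and it changes lengths and areas by a factor of at most $2$.
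\end{convention}

Let $C$ have core curve $c$, let $e$ be a unit vector not parallel to $c$, and let $u\ge0$. Cut along $c$ and insert a flat cylinder, in such a way that each passage through $C$ in the direction $e$ becomes longer by $u$. We call this \emph{thickening $C$ by $u$ along $e$}. With a suitable orientation of $c$, it adds $u\,(\gamma\cdot c)\,e$ to the period of each relative cycle $\gamma$.

\begin{lemma}\label{lm:one}
{\rm(i)} The pairs of distinct parallel cylinders with circumferences at most $\xi$ and areas at most $\alpha$ have mass $\lesssim\xi^2\alpha^2$.

{\rm(ii)} Let $\cS(\alpha,\eps)=\{(X,C):\ \frac12<w(C)\le1,\ a(C)\le\alpha,\ \ell(X)\le\eps\}$. Then
$$
\lim_{\eps\to0}\ \limsup_{\alpha\to0}\ \alpha^{-1}|\cS(\alpha,\eps)|=0 .
$$
\end{lemma}

\begin{proof}
Thicken $C$ perpendicularly to its core so as to add a given constant to $a(C)$. The vector $ue$ depends only on the period of $c$, which does not change. Hence this map of configurations is injective and preserves the measure.

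(i) We may assume that $\alpha\le1$. Add multiples of $3\alpha$, each at most $3$, to the two areas. We obtain at least $\alpha^{-2}$ disjoint copies of our set. They consist of parallel pairs of circumference $\lesssim\xi$ on surfaces of area between $1$ and $8$. A cylinder is parallel to boundedly many others, so by (T2) all such pairs have mass $\lesssim\xi^2$.

(ii) Collapse $C$ perpendicularly onto its core. We get a surface $X_0$ with a marked closed curve, and $(X,C)$ is recovered as the thickening $X_a$ of $X_0$ with $a=a(C)$. By the first paragraph, the measure on configurations is a product $dm(X_0)\,da$. By (T2), $m$ is finite on the set where the marked curve has length at most $2$ and $X_0$ has area in $[\frac12,2]$.

Except for a null set of twists, no two conical points collide in the collapse. Then $X_0$ lies in the same stratum, and $\ell(X_a)\to\ell(X_0)>0$ as $a\to0$. By Fatou's lemma the upper limit in (ii) is $\lesssim m\{\ell(X_0)\le2\eps\}$, where $m$ is restricted to the set above. This tends to $0$ with $\eps$.
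\end{proof}

\begin{lemma}\label{lm:two}
Let $K\ge1$ and $0<\varphi\le2$. Let $\cS$ consist of configurations $(X,C_1,C_2)$ with
$$
L_i/2<w(C_i)\le L_i,\qquad a(C_i)\le\alpha_i,
$$
whose cores make an angle in $[\varphi/20,\varphi]$ and intersect at most $KL_1L_2\varphi$ times. Then $|\cS|\lesssim K^2\alpha_1\alpha_2\,|\cS'|$. Here $\cS'$ is the set of all configurations with $w(C_i)\lesssim L_i$ whose cores make an angle at most $\varphi$.
\end{lemma}

\begin{proof}
Let $e_i$ be the direction of the core $c_i$ of $C_i$, and let $I$ be the intersection number of the cores. Let $b_1$ be the length of a passage through $C_1$ in the direction $e_2$, and define $b_2$ symmetrically. On $\cS$ we have $b_i\le B_i$, where $B_i$ is a constant multiple of $\alpha_i/(L_i\varphi)$.

Thicken $C_1$ by $u_1$ along $e_2$. Trajectories in the direction $e_2$ keep their itineraries. So $C_2$ remains a cylinder of the same direction and height, and its circumference grows by $Iu_1$. Thus $b_1$ grows by $u_1$ and $b_2$ is unchanged.

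This map of configurations is injective. In period coordinates it adds to the period of $\gamma$ the vector $u_1(\gamma\cdot c_1)\,v/|v|$, where $v$ is the period of $c_2$. Its Jacobian therefore equals that of the plane map $v\mapsto v+Iu_1v/|v|$, which is at least $1$. Next thicken $C_2$ by $u_2$ along $e_1$; the same remarks apply.

Let $u_i$ run over the multiples of $2B_i$ in $[0,(KL_i\varphi)^{-1}]$. There are $\gtrsim(K\alpha_i)^{-1}$ of them. The values of $(b_1,b_2)$ show that the corresponding images of $\cS$ are disjoint. In each image the directions are unchanged, the circumferences are $\lesssim L_i$, and the total area has grown by $O(1)$. So all the images lie among the rescalings of $\cS'$ of bounded area, and the lemma follows.
\end{proof}

\Part{Part 1. Surfaces with Many Short Saddle Connections}

\section{Short Saddle Connections of Rank at Most Two}

\begin{lemma}\label{lm:rank}
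There are constants $C_1\ge1$ and $\rho_0>0$ with the following property. Let $\rho\le\rho_0$, and suppose that $Y\in\cH$ has no three independent saddle connections of length at most $C_1\rho$. Then $Y$ has at most $C_1$ cylinders of circumference at most $\rho$. Moreover, all but at most $C_1$ saddle connections of length at most $\rho$ are transversals of cylinders of circumference at most $C_1\rho$.
\end{lemma}

\begin{proof}
A family of saddle connections with disjoint interiors has boundedly many members. Among such families $\cE=\{e_1,\dots,e_j\}$ with $|e_i|\le3^i\rho$ choose one with $j$ maximal, and put $\rho_1=3^j\rho$. Then
\begin{equation}\label{eq:max}
\text{a saddle connection of length $\le3\rho_1$ belongs to $\cE$ or crosses a member of $\cE$.}
\end{equation}
If $j=0$ there is nothing to prove. Otherwise cut $Y$ along $\cE$, and let $U$ be a piece which is not a triangle.

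\smallskip
\emph{The piece $U$ has no corner of angle less than $\pi$.} Suppose that edges $e,e'$ form such a corner at $p$. Develop the triangle spanned by $e$ and $e'$, growing it from $p$ by homotheties. No member of $\cE$ enters the growing triangle, since it can neither cross $e$ or $e'$ nor end at $p$ inside the corner. If the moving side meets a conical point in its interior, the segment from $p$ to that point contradicts \eqref{eq:max}. Otherwise the third side of the full triangle is a saddle connection of length at most $2\rho_1$ which crosses no member of $\cE$. It then belongs to $\cE$, and $U$ is this triangle, a contradiction.

\smallskip
\emph{No straight segment of length at most $\rho$ runs through the interior of $U$ with both ends in $\partial U\cup\Sigma$.} Lift such a segment to the universal cover of $U$, which is a CAT(0) space. Extend it along boundary edges to a path of length at most $3\rho_1$ between conical points. By \eqref{eq:max}, the geodesic with the same ends consists of boundary edges. Hence both ends of the segment lie on one boundary component of the cover. By the previous step this component is a geodesic. This contradicts the uniqueness of geodesics.

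\smallskip
Now glue the triangular pieces along their common edges, remove the vertices, and let $W$ be a component of the result. We have shown that a saddle connection of length at most $\rho$ belongs to $\cE$ or lies in some $W$. Likewise, a closed regular geodesic of length at most $\rho$ misses $\cE$ or lies in some $W$.

For small $\rho_0$ the triangles have total area less than $1$, so $W$ has boundary edges. Let $q\ge1$ be the rank of their span in $H_1(Y,\Sigma;\R)$, and let $b$ be the first Betti number of the dual graph of $W$. Choose a spanning tree of this graph. Its $b$ fundamental cycles are closed curves in $Y\setminus\Sigma$. They miss the boundary edges, and they are dual to the $b$ interior edges outside the tree. Hence the edges of $W$ span a space of rank at least $b+q$. For $C_1$ large we get $b+q\le2$.

If $b=0$, then $W$ is a polygon. It contains boundedly many saddle connections and no closed geodesic.

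If $b=1$, then $q=1$ and all boundary edges are parallel. No triangle can have two of them, so the dual graph is a cycle and each triangle has exactly one. Adjacent triangles then have the same height over these edges. So $W$ is a cylinder of circumference $O(\rho)$, and the saddle connections in it are its transversals.

Finally, consider a cylinder of circumference at most $\rho$. Either it is some $W$, or its core curves miss $\cE$. In the second case its boundary belongs to $\cE$, by \eqref{eq:max}. So there are boundedly many such cylinders.
\end{proof}

\section{Tail Estimates}

Let $P(X,\lambda)$ be the total number of objects of the following two kinds: cylinders with circumference in $(\lambda/2,\lambda]$, and saddle connections with length in $(\lambda/2,\lambda]$ which are not transversals of any cylinder of circumference at most $2C_1\lambda$. Put $\eta=\sigma/2\le\frac12$.

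\begin{lemma}\label{lm:P}
For every $\lambda_0$ there is $y_0$ such that
$$
\mu\{P(X,\lambda)>y\}\lesssim\lambda^6y^{-3-\eta}\qquad\text{for }\lambda\le\lambda_0,\ y\ge y_0 .
$$
\end{lemma}

\begin{proof}
Let $\rho=\lambda e^{-t}$, with $t$ so large that $2\rho\le\rho_0$. Put $\phi(Y)=F_{2\rho}(Y)$ if $Y$ has three independent saddle connections of length at most $2C_1\rho$, and $\phi(Y)=0$ otherwise.

By \eqref{eq:ren}, each object counted by $P(X,\lambda)$ has length at most $2\rho$ on $Y=g_tr_\theta X$ for a set of $\theta$ of measure $\gtrsim e^{-2t}$. A cylinder of circumference at most $2C_1\rho$ on $Y$ has circumference at most $2C_1\lambda$ on $X$. So by Lemma~\ref{lm:rank}, for each $\theta$ at most $O(1+\phi(Y))$ of our objects are this short. Integrating over $\theta$, we get
$$
P(X,\lambda)\le C_2e^{2t}\bigl(1+\cA_t\phi(X)\bigr)
$$
with a constant $C_2$. Choose $t$ by $2C_2e^{2t}=y$. Then $P(X,\lambda)>y$ implies $\cA_t\phi(X)>1$.

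By (T3), $\phi\lesssim(\rho/\ell)^{7/6}$. By (T4), the set where $\phi\ne0$ and $\ell\le2^{1-j}\rho$ has measure $\lesssim4^{-j}\rho^6$. Summing over $j\ge0$, we see that $\int\phi\,d\mu$ and $\int\phi^{3/2}d\mu$ are both $\lesssim\rho^6$.

On rotation invariant functions, the operator $\phi\mapsto\cA_t\phi-\int\phi\,d\mu$ has norm at most $2$ in $L^1$, and norm $\lesssim e^{-\sigma t}$ in $L^2$ by (T5). By interpolation its norm in $L^{3/2}$ is $\lesssim e^{-2\sigma t/3}$. Therefore
$$
\mu\{\cA_t\phi>1\}\le\int(\cA_t\phi)^{3/2}d\mu\lesssim e^{-\sigma t}\rho^6+\rho^9\lesssim\lambda^6e^{-(6+\sigma)t}.\qedhere
$$
\end{proof}

Fix $r=3A+2$ and write $F=F_r$. Fix $\lambda_0\ge2C_1r$ such that $\lambda_0/r$ is a power of $2$. Let $\cT(X)$ be the set of cylinders of circumference at most $\lambda_0$ which have a transversal of length at most $r$. Let $C_*(X)$ be a member of $\cT(X)$ of least circumference, chosen measurably. Let $G(X)$ be the number of its oriented transversals of length at most $r$; put $G=0$ if $\cT(X)$ is empty.

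\begin{proposition}\label{pr:tail}
For $x\ge1$,
$$
\mu\{G>x\}\lesssim x^{-3},\qquad\mu\{F-G>x\}\lesssim x^{-3-\eta}.
$$
In particular, $\mu\{F>x\}\lesssim x^{-3}$, and $F^2(F-G)$ is integrable.
\end{proposition}

\begin{proof}
A cylinder in $\cT(X)$ has area at most $rw$, and it has $O(1/w)$ transversals of length at most $r$. So $G>x$ forces a cylinder with $w\lesssim1/x$ and $a\lesssim1/x$. The first bound follows from (T2).

For the second let $x$ be large and put $\xi=x^{-9/10}$. Discard the surfaces with two independent saddle connections of length at most $\xi$. Discard also those on which $\cT(X)$ contains two parallel cylinders of circumference at most $\xi$. By (T4) and Lemma~\ref{lm:one}(i), we have discarded a set of measure $\lesssim\xi^4\le x^{-3-\eta}$.

On a remaining surface there are $O(1)$ saddle connections of length at most $\xi$, and every member of $\cT(X)$ other than $C_*$ has circumference greater than $\xi$. Hence
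$$
F-G\lesssim1+\sum_\lambda\lambda^{-1}P(X,\lambda),
$$
where $\lambda$ runs over the numbers $2^{-j}\lambda_0\ge\xi$, $j\ge0$. The sum of $\lambda^{1/20}$ over these numbers is bounded. So if $F-G>x$, then $P(X,\lambda)\gtrsim x\lambda^{21/20}$ for some $\lambda$. This threshold is $\gtrsim x^{1/20}$, so Lemma~\ref{lm:P} applies. It bounds the measure by a constant times
$$
x^{-3-\eta}\sum_\lambda\lambda^{6-21(3+\eta)/20}\lesssim x^{-3-\eta}.
$$

Finally, $F\in L^p$ for all $p<3$, and $F-G\in L^q$ for some $q>3$. H\"older's inequality gives the last assertion.
\end{proof}

By \eqref{eq:ren}, $F_\rho\lesssim F+\sum_te^{2t}\cA_tF$, where $t$ runs over the integers in $[1,1+\log\rho]$. Hence
\begin{equation}\label{eq:L2}
\|F_\rho\|_2\lesssim1+\rho^2\qquad\text{for all }\rho>0 .
\end{equation}

\Part{Part 2. Cylinders of Small Area}

\section{Good Cylinders and Their Correlations}

Let $C\subset X$ have circumference $e^\tau\ge1$. Choose $\theta$ so that the core of $C$ is vertical on $r_\theta X$, and put $X^s=g_sr_\theta X$. We call $C$ \emph{$\eps$-good} if
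$$
\ell(X^\tau)\ge\eps,\qquad\text{and}\qquad\ell(X^s)\ge\eps e^{-s/10}\quad\text{for all integers }0\le s\le\tau .
$$
We say that $C$ has \emph{type} $(L,\alpha)$ if $L/2<w(C)\le L$ and $a(C)\le\alpha$. Always $L\ge2$ and $\alpha\le1$. By (T2), the cylinders of type $(L,\alpha)$ have mass comparable to $\alpha L^2$.

\begin{lemma}\label{lm:good}
For every $\delta>0$ there are $\eps,\alpha_0>0$ such that, for all $\alpha\le\alpha_0$ and all $L$, the cylinders of type $(L,\alpha)$ which are not $\eps$-good have mass at most $\delta\alpha L^2$.
\end{lemma}

\begin{proof}
Orient the cores. The measure on configurations $(X,C)$ is $SL(2,\R)$-invariant, and the map $(X,C)\mapsto v(C)$ is equivariant. So this measure is induced from a measure $\Pi$ on the configurations $(Z,C)$ with $v(C)=(0,1)$, and $\Pi$ is invariant under the stabilizer $\{n_u\}$. Explicitly, for each value of $v(C)$ the surface $Z=X^\tau$ is distributed according to $\Pi$, and $X^s=g_{s-\tau}Z$.

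By (T2), $\Pi\{a\le\alpha\}\lesssim\alpha$. By Lemma~\ref{lm:one}(ii), the quantity $\alpha^{-1}\Pi\{a\le\alpha,\ \ell(Z)<\eps_1\}$ is as small as we please if first $\eps_1$ and then $\alpha_0$ are chosen small.

Now replace $Z$ by $n_uZ$ and average over $u\in[0,1]$. If $\ell(Z)\ge\eps_1$ and $\eps\le\eps_1/2$, the first condition in the definition of goodness holds for all $u$. By (T6), the remaining conditions fail for a set of $u$ of length
$$
\lesssim\sum_{s\ge0}(\eps e^{-s/10}/\eps_1)^\beta\lesssim(\eps/\eps_1)^\beta .
$$
Choose $\eps$ small, and integrate over the annulus $L/2<|v|\le L$.
\end{proof}

\begin{proposition}\label{pr:pairs}
Fix $\eps>0$, and let $L_1\le L_2$. The configurations $(X,C_1,C_2)$ in which $C_i$ has type $(L_i,\alpha_i)$ and $C_2$ is $\eps$-good have mass
$$
\lesssim\alpha_1L_1^2\cdot\alpha_2L_2^2+\alpha_2L_2^2 .
$$
The second term can be omitted if $L_2>4L_1/\eps$.
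\end{proposition}

\begin{proof}
Define $\tau$ and $X^s$ by means of $C_2$. Suppose first that the angle between the cores is at most $e^{-2\tau}$. By \eqref{eq:ren}, $C_1$ has circumference at most $4L_1/L_2$ on $X^\tau$. Since $\ell(X^\tau)\ge\eps$, this is impossible if $L_2>4L_1/\eps$. In any case, by (T3), there are $O(1)$ choices of $C_1$ for a given $C_2$. This gives the second term.

Otherwise the angle lies in $[\varphi/20,\varphi]$, where $\varphi=2e^{-2s}$ and $s\in[0,\tau]$ is an integer. On $X^s$ the cores have lengths $\lesssim L_ie^{-s}$. These lengths are at least $\ell(X^s)\ge\eps e^{-s/10}$, so
\begin{equation}\label{eq:s}
e^s\lesssim L_1^{10/9}.
\end{equation}
Two nonparallel segments shorter than $\ell(X^s)/2$ meet at most once. Indeed, otherwise they would form a noncontractible loop shorter than $\ell(X^s)$. Cutting the cores into such segments, we see that they intersect $\lesssim L_1L_2e^{-2s}e^{s/5}$ times. So Lemma~\ref{lm:two} applies with $K$ comparable to $e^{s/5}$.

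To bound $|\cS'|$, cover the circle of directions by $O(e^{2s})$ arcs of length $O(e^{-2s})$, so that the two directions of each configuration of $\cS'$ lie in a common arc. Rotate such an arc to the vertical and apply $g_s$. The circumferences become $\lesssim L_ie^{-s}$. The invariance of $\mu$, the Cauchy--Schwarz inequality and \eqref{eq:L2} give
$$
|\cS'|\lesssim e^{2s}\,(1+L_1^2e^{-2s})\,L_2^2e^{-2s}.
$$
Summing over the $s$ which satisfy \eqref{eq:s}, we obtain the bound
$$
\alpha_1\alpha_2L_2^2\sum_se^{2s/5}(1+L_1^2e^{-2s})\lesssim\alpha_1\alpha_2L_2^2\,(L_1^{4/9}+L_1^2).\qedhere
$$
\end{proof}

\section{The Law of Large Numbers}

\begin{proof}[Proof of Theorem~\ref{th:thin}]
By (T2), the $L^1$ norm of the normalized sum is at most $2\pi\kappa\iint|\psi|\,s\,ds\,db$. By density, and after rescaling $\alpha$, we may assume that $\psi(s,b)=h(s)\mathbf 1_{b\le1}$ with $h\in C_c(0,\infty)$. We also regard $h$ as a radial function on $\R^2$.

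For an even function $f$ on $\R^2$ put
$$
S^L_f(X)=\frac1{\alpha L^2}\sum_{a(C)\le\alpha}f\bigl(v(C)/L\bigr).
$$
Then $\|S_f^L\|_1\le\kappa\|f\|_1$, and $\int S_f^L\,d\mu\to\kappa\int f$ as $\alpha\to0$. We must show that $S_h^L\to\kappa\int h$ in $L^1$.

Take an even function $\chi\in C_c(\R)$ of integral $1$, and put $f(x,y)=\pi|y|\,h(|y|)\,\chi(x)$. Then $\int f=\int h$. Let
$$
h_t(v)=\frac{e^{2t}}{2\pi}\int_0^{2\pi}f(e^tg_tr_\theta v)\,d\theta .
$$
The substitution $x=e^{2t}|v|\sin\theta$ near the two vertical directions shows that $h_t\to h$ in $L^1(\R^2)$ as $t\to\infty$. Since areas of cylinders are $SL(2,\R)$-invariant,
$$
S^L_{h_t}=\cA_tS_f^{L'},\qquad L'=Le^{-t}.
$$

Let $\delta>0$. The support of $f$ meets boundedly many dyadic annuli. Split the cylinders into good ones and the rest. Lemma~\ref{lm:good} and Proposition~\ref{pr:pairs} show that, once $\alpha$ is small and $\alpha L'^2\ge1$,
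$$
S_f^{L'}=\phi_1+\phi_2,\qquad\|\phi_1\|_2\le B,\qquad\|\phi_2\|_1\le\delta,
$$
where $B$ depends only on $f$ and $\delta$.

Choose a smooth probability density $p$ on the rotation group with $\|f-p*f\|_1\le\delta$. Then $S_f^{L'}$ differs from $p*S_f^{L'}=S_{p*f}^{L'}$ by $O(\delta)$ in $L^1$, and hence it differs from $p*\phi_1$ by $O(\delta)$. Apply (T5) to $p*\phi_1$. Letting $\alpha\to0$ and $\alpha L^2\to\infty$ with $t$ fixed, we get
$$
\limsup\Bigl\|S_h^L-\kappa\int h\Bigr\|_1\lesssim\|h-h_t\|_1+\delta+C_p\,B\,e^{-\sigma t},
$$
where $C_p$ depends only on $p$. Let $t\to\infty$, and then $\delta\to0$.
\end{proof}

We shall also need cylinders which are slightly thinner than the critical size.

\begin{proposition}\label{pr:liminf}
Almost every $X$ has a sequence of cylinders with $w\to\infty$ and $a\,w^2\log w\to0$.
\end{proposition}

\begin{proof}
Let $Q_j$ be the number of $\eps$-good cylinders of type $(2^j,\ 4^{-j}/(j\log j))$. By Lemma~\ref{lm:good} we can fix $\eps$ and $j_0$ so that $\int Q_j\,d\mu$ is comparable to $1/(j\log j)$ for $j\ge j_0$. Put $Y_J=Q_{j_0}+\dots+Q_J$. Then $\int Y_J\,d\mu\to\infty$, and Proposition~\ref{pr:pairs} gives
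$$
\int Y_J^2\,d\mu\lesssim\Bigl(\int Y_J\,d\mu\Bigr)^2+\int Y_J\,d\mu .
$$
By the Paley--Zygmund inequality, $\sum Q_j=\infty$ on a set of positive measure. Every surface in this set has the required property. The property is $SL(2,\R)$-invariant, so by ergodicity it holds almost everywhere.
\end{proof}

\Part{Part 3. Counting Problems}

\section{Contribution of a Single Cylinder}

By (T1), the transversals of a cylinder $C$ have holonomy vectors $\pm u_j$, where
$$
u_j=(x_0+j)v+v',\qquad j\in\Z,\quad|x_0|\le\tfrac12,\quad v'\perp v,\quad|v'|=a/w .
$$
We have $|u_j\wedge u_{j'}|=|j-j'|\,a$. Also, $|u_{j'}|\le|u_j|$ if and only if $|x_0+j'|\le|x_0+j|$. Hence $u_j$ has
$$
2\min(2|j|,A/a)+O(1)
$$
partners among these vectors.

Let $T_k(C)$ be the number of tuples counted by $N_k(X,R)$ whose entries are all of the form $\pm u_j$. If $R/w$ is large and $a/w\le R/2$, then
\begin{equation}\label{eq:Tk}
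T_k(C)\gtrsim(R/w)\min(R/w,1/a)^{k-1}.
\end{equation}

For $w\le R$ put
$$
\Phi(C)=16\int_0^{R/w}\min(2x,A/a)^2\,dx,\qquad E(C)=\frac Rw\min\Bigl(\frac Rw,\frac1a\Bigr).
$$
The factor $16$ accounts for the sign of $j$ and for the signs of the three entries. Then $T_3(C)\le\Phi(C)+O(E(C))$.

If $1\le w\le R$, then $|v'|\le w$, so the indices with $|u_j|\le R$ are those with $|j|\le R/w+O(1)$. In this case $\Phi(C)+O(E(C))$ is also the number of triples counted by $T_3(C)$ whose entries are pairwise nonparallel. By (T2),
\begin{equation}\label{eq:E}
\int\sum_{w(C)\le R}E(C)\,d\mu\lesssim R\int_0^R\Bigl(1+\log\frac Rw\Bigr)dw\lesssim R^2 .
\end{equation}

\begin{lemma}\label{lm:unique}
A triple $(z,z_1,z_2)$ of pairwise nonparallel vectors is counted by $T_3(C)$ for at most one $C$.
\end{lemma}

\begin{proof}
For suitable signs, the points $z,\pm z_1,\pm z_2$ lie on a line $D$ which is parallel to $v(C)$ and misses the origin. A second such line $D'\ne D$ would have to use the opposite sign for both $z_1$ and $z_2$. Then $D'=-D$, which does not contain $z$. So the direction of $C$ is determined.

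Suppose that two distinct parallel cylinders both had a transversal of holonomy $z$. These transversals would be homologous by (T1). But only one of them meets the core of the first cylinder, and it meets it once.
\end{proof}

\section{Triples of Saddle Connections}

We use the following form of \eqref{eq:ren}. Let $t\ge0$ be an integer and let $e^{t-1}<|z|\le e^t$. For a set of $\theta$ of measure $\gtrsim e^{-2t}$,
\begin{equation}\label{eq:box}
\text{$z$ and all its partners have length at most $r$ on $g_tr_\theta X$.}
\end{equation}
Indeed, if $r_\theta z$ is within an angle $e^{-2t}$ of the vertical, their images have vertical components at most $1$ and horizontal components at most $3A+1$. The tuples with $|z|\le e^{-1}$ number at most $F(X)^k$.

\begin{proof}[Proof of Theorem~\ref{th:triples}]
\emph{Reduction to cylinders.} Call a triple counted by $N_3(X,R)$ \emph{exceptional} if it is not counted by any $T_3(C)$ with $w(C)\le3\lambda_0R$. Let $z$ be its first entry, let $t\le1+\log R$ and $\theta$ be as in \eqref{eq:box}, and put $Y=g_tr_\theta X$. The cylinder $C_*(Y)$ has circumference at most $3\lambda_0R$ on $X$. So some entry of the triple is not the holonomy of a transversal of $C_*(Y)$. Therefore the number of exceptional triples is
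$$
\lesssim F(X)^3+\sum_{0\le t\le1+\log R}e^{2t}\,\cA_t\bigl[F^2(F-G)\bigr](X).
$$
By Proposition~\ref{pr:tail} the last sum is $O(R^2)$ in $L^1$. Each cylinder with $R<w\le3\lambda_0R$ has $T_3(C)=O(1)$, so these cylinders also contribute $O(R^2)$ in $L^1$. Together with \eqref{eq:E} and Lemma~\ref{lm:unique}, this gives
$$
\sum_{1\le w(C)\le R}\Phi(C)-O(R^2)\le N_3(X,R)\le\sum_{w(C)\le R}\Phi(C)+O(R^2)+O(F(X)^3),
$$
where the terms $O(R^2)$ are bounded in $L^1$. The last term is finite and does not depend on $R$.

\smallskip
\emph{One dyadic scale.} Let $L=2^{-j}R$ and $\alpha=L/R$. For $L/2<w\le L$ we have $\Phi(C)=(R/L)^3\,\psi(w/L,a/\alpha)$, where
$$
\psi(s,b)=16\cdot\mathbf 1_{(1/2,1]}(s)\int_0^{1/s}\min(2x,A/b)^2\,dx .
$$
Since $\int_0^\infty\min(2x,A/b)^2\,db=4Ax$, we find that $\iint\psi\,s\,ds\,db=32A\log2$. Note also that $(R/L)^3\alpha L^2=R^2$ and $\alpha L^2=L^3/R$.

By (T2), each scale contributes $O(R^2)$ in $L^1$. By Theorem~\ref{th:thin}, uniformly for $R^{1/3}\log R\le L\le R/\log R$, its contribution is
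$$
(64\pi\kappa A\log2)\,R^2+o(R^2)\qquad\text{in }L^1 .
$$

\smallskip
\emph{Summation over scales.} The range just considered contains $(\frac23+o(1))\log R/\log2$ scales. They give the main term $\frac{128\pi}3\kappa AR^2\log R$. There are only $O(\log\log R)$ further scales above $L_0=R^{1/3}/\log R$.

It remains to treat the cylinders with $w\le L_0$. Put $a_0=R^{-2/3}\log R$. By (T2), outside a set of measure $O(L_0^2a_0)=O(1/\log R)$ none of them has area at most $a_0$. For the others we use $\Phi(C)\lesssim R/(wa^2)$. Their mean total contribution is $\lesssim RL_0/a_0=R^2/\log^2R$. This proves the convergence in measure.

\smallskip
\emph{The upper limit.} Take the cylinders of Proposition~\ref{pr:liminf}. For each of them put $\delta=aw^2\log w$ and $R=w/a$. By \eqref{eq:Tk}, $N_3(X,R)\gtrsim a^{-3}$. Hence
$$
\frac{R^2\log R}{N_3(X,R)}\lesssim aw^2\log\frac wa\lesssim\delta\Bigl(1+\log\frac1\delta\Bigr)\longrightarrow0 .\qedhere
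$$
\end{proof}

\section{Tuples of Four or More Saddle Connections}

\begin{proof}[Proof of Theorem~\ref{th:tuples}]
We may assume that $M$, and hence $R$, is large.

\smallskip
\emph{Upper bound.} Let $1\le M_1\le R$ and $x=M_1R^{2/3}$. Suppose that $m(z)>x$ for some $z$ with $e^{t-1}<|z|\le e^t$, where $0\le t\le1+\log R$. Then $\cA_t\mathbf 1_{\{F>x\}}(X)\gtrsim e^{-2t}$ by \eqref{eq:box}. By Proposition~\ref{pr:tail} and Markov's inequality, the surfaces for which this happens for some $t$ have measure $\lesssim R^2x^{-3}=M_1^{-3}$.

For all other surfaces \eqref{eq:box} gives
$$
N_k(X,R)\lesssim F(X)^k+\sum_{0\le t\le1+\log R}e^{2t}\,\cA_t\bigl[F\min(F,x)^{k-1}\bigr](X).
$$
Since $k>3$, Proposition~\ref{pr:tail} gives $\int F\min(F,x)^{k-1}d\mu\lesssim x^{k-3}$. It also gives $F(X)\le R^{2/3}$ outside a set of measure $O(R^{-2})$. So $N_k\lesssim M_1^{k-2}R^{2k/3}$ outside a set of measure $O(1/M_1)$. Take $M_1$ to be a small constant multiple of $M^{1/(k-2)}$.

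\smallskip
\emph{Lower bound.} By Theorem~\ref{th:thin} there is $M_0$ with the following property. For large $R$, the set $\Omega$ of surfaces which have a cylinder with $w\le R^{1/3}$ and $a\le M_0R^{-2/3}$ has measure at least $\frac12$.

This set is rotation invariant. By (T5), $\cA_t\mathbf 1_\Omega(X)>0$ outside a set of measure $O(e^{-2\sigma t})$. Each such $X$ has a cylinder with $w\le e^tR^{1/3}$ and $a\le M_0R^{-2/3}$. By (T4), outside a further set of measure $O(R^{-2})$ we have $a/w\le1/\ell(X)\le R/2$.

For $e^t\le R^{1/4}$ the estimate \eqref{eq:Tk} now gives $N_k(X,R)\gtrsim e^{-kt}R^{2k/3}$. Take $e^{kt}$ to be a small constant multiple of $M$.

\smallskip
The almost sure statement follows from the Borel--Cantelli lemma, with $R=2^j$ and $M=j^{2/\delta}$, since $N_k$ is monotone in $R$.
\end{proof}

\section{Examples: Constants in Genera 2 and 3}

To obtain $c_{cyl}$ one adds the Siegel--Veech constants of the configurations of closed saddle connections listed in \cite{EMZ}, each multiplied by its number of cylinders. All asymptotics below hold in measure.

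\begin{example}
{\bf Stratum $\cH(2)$.} Here $d=4$ and $c_{cyl}=10/\pi^2$. Thus
$$
N_3(X,R)\sim\frac{2560}{3\pi}\,AR^2\log R\approx271.6\,AR^2\log R .
$$
\end{example}

\begin{example}
{\bf Stratum $\cH(1,1)$.} Here $d=5$ and $c_{cyl}=15/\pi^2$. Thus
$$
N_3(X,R)\sim\frac{1920}{\pi}\,A R^2\log R\approx611.2\,AR^2\log R .
$$
\end{example}

\begin{example}
{\bf Stratum $\cH(1,1,1,1)$.} There is one configuration with a single cylinder and one with two cylinders. They give $c_{cyl}=(\frac{36}7+2\cdot\frac3{14})/\zeta(2)=234/(7\pi^2)$. Since $d=9$,
$$
N_3(X,R)\sim\frac{9984}{\pi}\,AR^2\log R\approx3178\,AR^2\log R .
$$
\end{example}

\end{document}
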